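\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\poly}{poly}

\title{A Simple Scalable Auction Algorithm for\\ Maximum Weight Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Ke, and Khuller showed that an auction can find a $(1-\eps)$-approximate maximum weight bipartite matching efficiently in the blackboard, semi-streaming, work-depth, and massively parallel computation (MPC) models. Their proof analyzes an auction for a bounded range of weights, bucket by bucket, and then carries the Gupta--Peng weight reduction into each model.

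We give a short proof of their theorem that needs neither step. The algorithm runs one bidding subroutine in two stages. The first stage deletes edges until the bidders' largest valuations sum to $O(1/\eps^2)$ times the optimum. The second is an ordinary ascending auction, analyzed with a single potential. The proof of the approximation guarantee consists of three short lemmas and uses no outside result. It also gives better bounds in all four models: for example, $O(1/\eps^4)$ passes and $O(n)$ words in the semi-streaming model. One more paragraph reduces the number of passes to $O(\log(1/\eps)/\eps^2)$.
\end{abstract}

\section{Introduction}

Maximum weight bipartite matching (MWM) is a standard test problem for models of large-scale computation. Textbook algorithms search for augmenting paths, which is awkward when the graph arrives as a stream or is spread over many machines. The auctions of Bertsekas~\cite{Ber81} and of Demange, Gale, and Sotomayor~\cite{DGS86} need no paths. The two sides of the graph are \emph{bidders} and \emph{items}. An unmatched bidder takes an item that is best for it at the current prices, and the price of that item goes up.

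For unweighted graphs, Dobzinski, Nisan, and Oren~\cite{DNO14} showed that the bidders can act simultaneously, and asked for a weighted analogue. Assadi, Liu, and Tarjan~\cite{ALT21} then reduced the unweighted problem to $O(1/\eps^2)$ maximal matchings. Liu, Ke, and Khuller~\cite{LKK23} settled the weighted case in four models, with a proof in two layers. The first layer is an auction with $O(\log^2 W/\eps^4)$ phases, where $W$ is the ratio of the extreme weights. Its analysis has one potential for each weight bucket and two types of unhappy bidders. The second layer removes $W$ through the reduction of Gupta and Peng~\cite{GP13}, which creates many instances and merges their matchings.

Our proof looks at a different parameter: the sum $H$, over all bidders, of the bidder's largest valuation. An ascending auction is easy to analyze when $H$ is comparable to the optimum, whatever $W$ is. A preliminary auction brings $H$ down to that range.

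\paragraph{Summary of Results}
We prove the following strengthening of \cite[Theorem 1.1]{LKK23}.

\begin{theorem}[Maximum Weight Bipartite Matching]\label{thm:main}
Let $G$ be a bipartite graph with $n$ vertices, $m$ edges, and positive integer weights at most $\poly(n)$. For every $\eps\in(0,1)$, there is an auction algorithm that finds a $(1-\eps)$-approximate maximum weight matching of $G$ within the bounds in the last column of Table~\ref{tab:results}. The semi-streaming implementation is deterministic. The other three meet their bounds with high probability.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Model & Measure & \cite[Theorem 1.1]{LKK23} & This paper\\
\midrule
Blackboard & rounds & $O(\log n/\eps^8)$ & $O(\log n/\eps^4)$\\
 & bits per message & $O(\log^2 n)$ & $O(\log^2 n)$\\
\midrule
Semi-streaming & passes & $O(1/\eps^8)$ & $O(1/\eps^4)$\\
 & space & $O(n\log n\log(1/\eps))$ & $O(n)$\\
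\midrule
Work-depth & work & $O(m\log n/\eps^7)$ & $O(m\log n/\eps^4)$\\
 & depth & $O(\log^3 n/\eps^7)$ & $O(\log^2 n/\eps^4)$\\
\midrule
MPC & rounds & $O(\log\log n/\eps^7)$ & $O(\log\log n/\eps^4)$\\
 & space per machine & $O(n\log_{1/\eps}n)$ & $O(n)$\\
 & total space & $O((n+m)\log(1/\eps)\log n/\eps)$ & $O(m+n\log n)$\\
\bottomrule
\end{tabular}
\caption{Space is counted in words of $O(\log n)$ bits. As in~\cite{LKK23}, we take $1/\eps\le\poly(n)$, since this range already includes exact matching.}
\label{tab:results}
\end{table}

Theorem~\ref{thm:faster}, which is not needed for Theorem~\ref{thm:main}, replaces each $1/\eps^4$ by $\log(1/\eps)/\eps^2$. The separate result of~\cite{LKK23} on unweighted $b$-matching is not treated here.

\subsection{Other Related Works}

\paragraph{Auctions}
Our second stage descends from~\cite{ALT21,LKK23}. Computing maximal matchings in the demand graph, and measuring progress by prices and utilities, come from~\cite{ALT21}. Approximate demand sets are used in~\cite{LKK23}. Price increments proportional to the utility, analyzed by approximate complementary slackness, appear in the sequential auction of Zheng and Henzinger~\cite{ZH23}. Konrad et al.~\cite{KNWW26} recently simplified the unweighted auction, and Huang and Kobayashi~\cite{HK26} extended it to matroid intersection.

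\paragraph{Pruning and Weight Classes}
The closest precedent for our first stage is due to Ahn and Guha~\cite{AG11}. Before running a linear programming method, they use repeated maximal matchings within weight classes to cap the weights allowed at each vertex. Their pruning uses classes of ratio $1+\eps$, a charging argument, and $O(n\log n/\eps)$ space. What we add is to let prices drive the pruning. Classes of ratio $2$ and $O(1)$ words per vertex then suffice, and the proof is a comparison of two price vectors. Taking one maximal matching per geometric class is a standard device (see~\cite{CS14}), and our first-stage update resembles the local-ratio rules of~\cite{PS17,LW21}.

\paragraph{Weight Reductions}
Bernstein et al.~\cite{BCD25} replace the Gupta--Peng reduction by a matching composition lemma, later improved by Chen~\cite{Che26a}. This improves the bounds of~\cite{LKK23}, and gives $O(1/\eps^2)$ passes at the price of a factor $\log n\cdot\poly(1/\eps)$ in space. That route requires both the composition lemma and an algorithm for small weights.

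\paragraph{General Matching}
For general graphs, Chen~\cite{Che26b} obtains $O(\log(1/\eps)/\eps^2)$ passes by entropy regularization, with space polynomial in $1/\eps$. Terao~\cite{Ter26} announces the same number of passes.

\section{Preliminaries}

The input is $G=(L\cup R,E)$, with bidders $i\in L$ and items $j\in R$. The weight of the edge $(i,j)$ is the valuation $v_i(j)$. We write $v(M)$ for the weight of a matching $M$, and $\opt$ for the largest such weight. For $z>0$, let $\up z$ be the smallest of the numbers $1,2,4,\dots$ that is at least $z$. Thus $z\le\up z\le\max\{1,2z\}$.

\subsection{Scalable Model Definitions}

\paragraph{Blackboard model}
Each bidder is a player who knows its own edges. In each round, every player writes one message on a public board. A coordinator reads the output from the board.

\paragraph{Semi-streaming model}
The edges are read in an arbitrary order, in several passes, with $n\cdot\poly(\log n)$ space.

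\paragraph{Work-depth model}
Processors share a memory. The work is the number of operations, and the depth is the length of the longest chain of dependent operations. On $N$ elements, prefix sums take $O(N)$ work and $O(\log N)$ depth, and sorting takes $O(N\log N)$ work and $O(\log N)$ depth~\cite{Jaj92}.

\paragraph{MPC model}
The edges are distributed among machines with $O(n)$ words each, which communicate in synchronous rounds. Sorting and prefix sums on $\poly(n)$ elements take $O(1)$ rounds and linear total space~\cite{GSZ11}. As in~\cite{ALT21,LKK23}, we use the following result.

\begin{theorem}[{\cite[Theorem 1]{BHH19}}]\label{thm:bhh}
A maximal matching of a graph with $n$ vertices and $m$ edges can be computed, with high probability, in $O(\log\log n)$ MPC rounds with $O(n)$ space per machine and $O(m+n)$ total space.
\end{theorem}

\section{A Two-Stage Auction for $(1-\eps)$-Approximate Maximum Weight Bipartite Matching}

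\paragraph{Input Specifications}
The weights lie in $[1,W]$, where $W=\poly(n)$, and there are no isolated vertices. We assume that $1/\eps$ is an integer with $10\le 1/\eps\le\poly(n)$. The upper bound costs nothing, because with integer weights a relative error below $1/(nW)$ forces optimality. We prove a ratio of $1-10\eps$, which suffices after rescaling $\eps$.

\subsection{Detailed Algorithm}

Both stages use the following subroutine, \textsc{Bid}. Its input is a set $D$ of \defn{offered} edges, each with a \defn{stake} in $\{1,2,4,\dots\}$. For each value $s$, it finds an arbitrary maximal matching among the offered edges of stake $s$. The edges of these matchings are the \defn{bids}. At each item $j$, the bid of highest stake \defn{wins}. We write $x_j$ for its stake, with $x_j=0$ if $j$ has no bid.

\begin{observation}\label{obs:bid}
Every call to \textsc{Bid} has the following properties.
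\begin{enumerate}
\item[(B1)] The stakes of all the bids sum to at most $2\sum_j x_j$.
\item[(B2)] If $(i,j)$ is offered with stake $s$, then $i$ makes a bid of stake $s$, or $x_j\ge s$.
\end{enumerate}
\end{observation}

\begin{proof}
The stakes bid on one item are distinct powers of two, which gives (B1). Maximality gives (B2).
\end{proof}

Stage 1 of Algorithm~\ref{alg:auction} selects a set $E'\subseteq E$. Each bidder may bid once in each weight class, and doing so admits all of its edges in that class to $E'$. The prices $r_j$ of this stage rise slowly, and are discarded when it ends.

Stage 2 is an ascending auction on $E'$. For prices $p\ge0$, the \defn{utility} of bidder $i$ is
\[
U_i(p)=\max\bigl(\{0\}\cup\{v_i(j)-p_j : (i,j)\in E'\}\bigr).
\]
We write $U_i$ when $p$ is clear. In Stage 2 only unmatched bidders have offered edges, and all the offered edges of a bidder have the same stake. Each bidder therefore makes at most one bid per phase, and $M$ remains a matching.

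\begin{algorithm}[ht]
\caption{Two-Stage Auction for Maximum Weight Bipartite Matching}\label{alg:auction}
\begin{algorithmic}[1]
\State $E'\gets\emptyset$, and $r_j\gets0$ for every item $j$. \Comment{Stage 1}
\For{$1/\eps^2$ phases}
  \State Offer each $(i,j)\in E\setminus E'$ with $r_j<v_i(j)$, at stake $\up{v_i(j)}$, and run \textsc{Bid}.
  \State $r_j\gets r_j+\eps^2x_j$ for every item $j$.
  \State For each bid, say by $i$ at stake $s$, add to $E'$ all edges $(i,j')$ with $\up{v_i(j')}=s$.
\EndFor
\State $M\gets\emptyset$, and $p_j\gets0$ for every item $j$. \Comment{Stage 2}
\For{$T=20/\eps^4$ phases}
  \State Offer each $(i,j)\in E'$ with $i$ unmatched and $v_i(j)-p_j\ge(1-\eps)U_i>0$, at stake $\up{U_i}$, and run \textsc{Bid}.
  \State $p_j\gets p_j+\eps x_j$ for every item $j$.
  \State Add each winning bid $(i,j)$ to $M$, removing the previous edge of $M$ at $j$, if any.
\EndFor
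\State \Return the heaviest matching $M$ encountered.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Let $h_i=U_i(0)$ be the largest valuation of bidder $i$ in $E'$, and set
\[
H=\sum_i h_i,\qquad Y(p)=\sum_i U_i(p)+\sum_j p_j .
\]

\paragraph{Approach}
In Stage 2, the gap between $Y(p)$ and $v(M)$ is essentially the total utility of the unmatched bidders. A potential argument shows that this gap averages $O(H/(\eps T))$, so we need $H$ to be small.

Without Stage 1 it need not be. Suppose $N$ bidders each have a private item of value $1$, and all share items of values $2,4,\dots,\sqrt N$. Then $H=N^{3/2}$, the optimum is $O(N)$, and the auction spends $\Omega(\log N)$ phases on the shared items. In Stage 1, a few bidders price each shared item out of reach, in all weight classes at once, and everyone else loses those edges. The first lemma shows that such deletions are harmless.

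\paragraph{Detailed Analysis}

\begin{lemma}[Pruning]\label{lem:prune}
For every price vector $p\ge0$, we have $\opt\le(1+4\eps)Y(p)$ and $H\le4Y(p)/\eps^2$.
\end{lemma}

\begin{proof}
All bids in this proof are from Stage 1. They all belong to $E'$, and no bidder bids twice at the same stake. We first show that the final prices $r$ satisfy
\begin{equation}\label{eq:compare}
\sum_j\max\{p_j,r_j\}\le(1+2\eps)\sum_jp_j+4\eps\sum_iU_i .
\end{equation}
Call a winning bid $(i,j)$ \emph{high} if it leaves $r_j$ above $(1+2\eps)p_j$. Then $\max\{p_j,r_j\}$ is at most $(1+2\eps)p_j$ plus $\eps^2$ times the total stake of the high bids on $j$.

Consider a high bid $(i,j)$ of weight $v=v_i(j)$ and stake $s\le2v$. The price of $j$ was below $v$ before this bid, so
\[
(1+2\eps)p_j<v+\eps^2s\le(1+2\eps^2)v\le(1+2\eps)(1-\eps)v .
\]
Hence $U_i\ge v-p_j>\eps v\ge\eps s/2$. The stakes of the high bids of $i$ are thus distinct powers of two below $2U_i/\eps$, and they sum to at most $4U_i/\eps$. Summing over bidders proves~\eqref{eq:compare}.

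Every edge $(i,j)\notin E'$ ends with $r_j\ge v_i(j)$. Otherwise it was offered in all $1/\eps^2$ phases, and by (B2) each of them raised $r_j$ by at least $\eps^2v_i(j)$, a contradiction. So every edge of $G$ satisfies $v_i(j)\le U_i+\max\{p_j,r_j\}$. Summing over an optimal matching and applying~\eqref{eq:compare} gives $\opt\le(1+4\eps)Y(p)$.

Finally, $h_i$ is at most the largest stake bid by $i$. By (B1), all stakes bid in Stage 1 sum to at most $2\sum_jr_j/\eps^2$. By~\eqref{eq:compare}, $\sum_jr_j\le2Y(p)$. Hence $H\le4Y(p)/\eps^2$.
\end{proof}

We turn to Stage 2. Prices never fall, so utilities never rise. A matched item stays matched, so unmatched items have price $0$.

\begin{lemma}[Matched edges]\label{lem:tight}
After every phase of Stage 2, each $(i,j)\in M$ satisfies $U_i+p_j\le(1+5\eps)v_i(j)$.
\end{lemma}

\begin{proof}
Let $v=v_i(j)$, and consider the start of the last phase in which $i$ won $j$. The edge was offered, so $U_i+p_j\le v+\eps U_i$. In particular $U_i\le3v/2$, and the stake is at most $\max\{1,2U_i\}\le3v$. After the price increase, $U_i+p_j\le v+\frac32\eps v+3\eps v$. Since then $p_j$ has not changed and $U_i$ has not risen.
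\end{proof}

\begin{lemma}[Progress]\label{lem:progress}
Let $F_t$ be the total utility of the unmatched bidders at the start of phase $t$ of Stage~2. Then $\sum_tF_t\le5H/\eps$.
\end{lemma}

\begin{proof}
We show that phase $t$ raises $\Phi=2\sum_jp_j-\sum_iU_i$ by at least $\eps F_t$.

The bidders who bid have total utility at most their total stake, which is at most $2\sum_jx_j$ by (B1). The first term of $\Phi$ rises by $2\eps\sum_jx_j$, which accounts for them.

Now let $i$ be an unmatched bidder with $U_i>0$ who does not bid. By (B2), the price on each of its offered edges rises by at least $\eps U_i$. Its other edges in $E'$ already have $v_i(j)-p_j<(1-\eps)U_i$. So its utility falls by at least $\eps U_i$, which accounts for $i$.

Initially $\Phi=-H$. By Lemma~\ref{lem:tight}, we always have $\sum_jp_j\le2v(M)\le2H$, and so $\Phi\le4H$.
\end{proof}

\begin{theorem}\label{thm:approx}
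Algorithm~\ref{alg:auction} returns a matching of weight at least $(1-10\eps)\opt$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:progress}, some phase $t$ has $F_t\le5H/(\eps T)=\eps^3H/4$. Let $p$ and $M$ be the prices and the matching at its start. Lemma~\ref{lem:prune} gives $F_t\le\eps Y(p)$, and then Lemma~\ref{lem:tight} gives
\[
Y(p)=\sum_{(i,j)\in M}(U_i+p_j)+F_t\le(1+5\eps)v(M)+\eps Y(p).
\]
Using Lemma~\ref{lem:prune} once more,
\[
v(M)\ge\frac{1-\eps}{(1+5\eps)(1+4\eps)}\,\opt\ge(1-10\eps)\opt.\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:main}, it remains to implement one phase in each model, since there are $O(1/\eps^4)$ phases. All the implementations keep a \defn{record} of $O(1)$ words at each vertex. It holds the vertex's price or utility and its partners in the current and best matchings. Prices fit in a word because they are multiples of $\eps^2$ and at most $2W$. A bidder's record also has one bit for each of the $O(\log n)$ possible stakes, telling whether it bid at that stake in Stage 1. These bits encode $E'$. Whether an edge is offered, and at what stake, is determined by its weight and the records of its endpoints.

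\subsection{Blackboard Implementation}

We find maximal matchings by the folklore random proposal method, also used in~\cite{DNO14,LKK23}. In one step, each bidder with a remaining edge proposes to a uniformly random remaining neighbor. Each item that receives proposals accepts the one of smallest index, and the matched vertices are removed.

\begin{lemma}[Folklore]\label{lem:propose}
With high probability, no edge remains after $O(\log n)$ steps.
\end{lemma}

\begin{proof}
Let $d_i$ be the current degree of $i$. Call an item $j$ popular if $\sum_{i\sim j}1/d_i\ge1/2$. A popular item is matched with probability at least $1-e^{-1/2}>1/3$. So if at least half of the neighbors of $i$ are popular, $i$ loses at least $d_i/6$ edges in expectation. Otherwise, $i$ proposes to an unpopular item with probability at least $1/2$. It is then the only proposer with probability at least $1/2$, by a union bound, and so it loses at least $d_i/4$ edges in expectation. Each step thus multiplies the expected number of edges by at most $5/6$, and Markov's inequality finishes the proof.
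\end{proof}

\begin{lemma}\label{lem:board}
A phase takes $O(\log n)$ blackboard rounds, with high probability, and $O(\log^2n)$ bits per message.
\end{lemma}

\begin{proof}
Run the proposal method for all stakes simultaneously. A message has at most one proposal per stake, consisting of the stake, the item, and the edge weight. The board then determines the bids, the prices, $M$, and $v(M)$. From these, each bidder computes its own utility and offered edges.
\end{proof}

In Stage 2 a bidder has only one stake, so its messages have $O(\log n)$ bits. Handling the stakes of Stage~1 one at a time therefore gives $O(\log n)$-bit messages throughout, in $O((\log W/\eps^2+1/\eps^4)\log n)$ rounds. This also recovers the bound of~\cite{LKK23} for short messages, which is $O(\log^3W\log n/\eps^4)$ rounds.

\subsection{Semi-Streaming Implementation}

\begin{lemma}\label{lem:stream}
A phase takes at most two passes and $O(n)$ words, deterministically.
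\end{lemma}

\begin{proof}
In Stage 2, one pass computes the utilities. In either stage, one further pass builds all the maximal matchings greedily, without storing them. Each vertex keeps one bit per stake, telling whether it is already matched at that stake, and each item keeps its highest bid. This takes $O(n)$ words and suffices to update the records after the pass.
\end{proof}

\subsection{Shared-Memory Parallel Implementation}

\begin{lemma}\label{lem:pram}
A phase takes $O(m\log n)$ work and $O(\log^2n)$ depth, with high probability.
\end{lemma}

\begin{proof}
Sorting and prefix operations compute the utilities, and group the offered edges both by bidder and stake and by item and stake. Run the proposal method for all stakes simultaneously. Each edge has only one stake, so a step takes $O(m)$ work and $O(\log n)$ depth using prefix sums. By Lemma~\ref{lem:propose}, there are $O(\log n)$ steps. Sorting the bids by endpoint then updates the records.
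\end{proof}

\subsection{MPC Implementation}

\begin{lemma}\label{lem:mpc}
A phase takes $O(\log\log n)$ MPC rounds, $O(n)$ space per machine, and $O(m+n\log n)$ total space, with high probability.
\end{lemma}

\begin{proof}
In $O(1)$ rounds, sorting and prefix operations attach the records to the edges, compute the utilities, and group the offered edges by stake. Apply Theorem~\ref{thm:bhh} to the $O(\log n)$ resulting graphs at once, on disjoint sets of machines. These graphs have $n$ vertices each and at most $m$ edges in total, which gives the space bound. Sorting the bids by endpoint updates the records in $O(1)$ more rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:approx} with Lemmas~\ref{lem:board}--\ref{lem:mpc}, taking a union bound over the $\poly(n)$ maximal matching computations.
\end{proof}

\subsection{Reducing the Round Complexity}

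The same algorithm can be stopped earlier. For this refinement only, we use Egerv\'ary's theorem~\cite{Ege31}: in a bipartite graph, the maximum weight of a matching equals the minimum total of nonnegative vertex labels $y$ with $y_i+y_j\ge v_i(j)$ on every edge.

\begin{theorem}\label{thm:faster}
Let $K=\lceil2\ln(1/\eps)/\eps\rceil$. Theorem~\ref{thm:approx} holds with $T=(K+8/\eps)/\eps$. Consequently, each $1/\eps^4$ in the last column of Table~\ref{tab:results} can be replaced by $\log(1/\eps)/\eps^2$.
\end{theorem}

\begin{proof}
Fix a maximum weight matching of $E'$. Let $\mu$ be its weight, and let $a_i$ be the weight of its edge at $i$, or $0$ if there is none. By Egerv\'ary's theorem, some $p$ has $Y(p)\le\mu$. So Lemma~\ref{lem:prune} gives $\opt\le(1+4\eps)\mu$ and $H\le4\mu/\eps^2$.

Let $F'_t$ be the sum of $\min\{U_i,a_i\}$ over the unmatched bidders at the start of phase $t$. Each edge $(i,j)$ of the fixed matching has $a_i\le p_j+\min\{U_i,a_i\}$. Hence, at that time, Lemma~\ref{lem:tight} gives
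\[
\mu\le(1+5\eps)v(M)+F'_t .
\]
We bound $\sum_tF'_t$ as in Lemma~\ref{lem:progress}. Bidders who bid contribute at most $2\sum_jp_j/\eps\le4\mu/\eps$ over all phases, where $p$ is the final price vector. Each phase in which $i$ is unmatched and does not bid multiplies $U_i$ by at most $1-\eps$. The first $K$ such phases contribute at most $Ka_i$, and the rest at most $h_i(1-\eps)^K/\eps\le\eps h_i$. Therefore
\[
\sum_tF'_t\le4\mu/\eps+K\mu+\eps H\le(K+8/\eps)\mu .
\]
Some phase thus has $F'_t\le\eps\mu$. At its start, $v(M)\ge(1-\eps)\mu/(1+5\eps)\ge(1-10\eps)\opt$.
\end{proof}

\end{document}
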